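\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\adj}{adj}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{introConverse}{Theorem \ref{thm:Converse}}
\newtheorem*{introCharacterisation}{Theorem \ref{thm:Characterisation}}
\newtheorem*{introExample}{Theorem \ref{thm:Example}}
\newtheorem*{introBijection}{Theorem \ref{thm:Bijection}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

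\title[Groups occurring as maximal subgroups of branch groups]{On the groups occurring as maximal subgroups of infinite index in branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francoeur proved that a maximal subgroup of infinite index of a branch group is itself a branch group. We prove the converse for every countable branch group whose closure is not virtually pro-$p$: such a group is a maximal subgroup of infinite index in a continuum of branch groups. The hypothesis is sharp. If the closure is virtually pro-$p$, there are at most countably many such overgroups, and for every prime $p$ we construct a $2$-generated example with none. We also strengthen Francoeur's projection theorem to a bijection between conjugacy classes of core-free maximal subgroups, valid in every weakly branch group.
\end{abstract}

\maketitle

\section{Introduction}

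The first branch groups whose maximal subgroups were understood, the periodic Grigorchuk and GGS groups, have none of infinite index, by the work of Pervova \cite{Pervova05}. Bondarenko \cite{Bondarenko10} showed that this fails for some finitely generated branch groups, and Francoeur and Garrido \cite{FG18} found explicit maximal subgroups of infinite index in non-periodic \v{S}uni\'{c} groups. Since then, Garciarena and Petschick \cite{GP24} have given periodic examples, Petschick \cite{Petschick25} has built finitely generated branch groups with uncountably many maximal subgroups, and Rajeev and Thillaisundaram \cite{RT26} have obtained a further example from the Grigorchuk--Erschler group.

The general theory rests on two results of Francoeur \cite[Theorems 3.3 and 3.5]{Francoeur20}. If $M$ is a maximal subgroup of infinite index of a branch group $G$, then its projection $M_v$ at any vertex is a maximal subgroup of infinite index of $G_v$, and $M$ is itself a branch group. In this article, we determine how far these two implications can be reversed.

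In the examples above, one starts from a carefully chosen group $G$ and finds $M$ inside it. We start instead from $M$, and ask whether being a branch group is the only restriction on it. Call a branch group acting on a rooted tree $T$ \emph{mixed} if its closure in $\Aut(T)$ is not virtually pro-$p$ for any prime $p$. This property does not depend on the branch action. It holds, for instance, if the closure is an infinitely iterated wreath product of copies of a finite group whose order is not a prime power. Our main result is the following converse to Francoeur's theorem.

\begin{introConverse}
Let $M\leq\Aut(T)$ be a countable mixed branch group. Then $M$ is a maximal subgroup of infinite index of $2^{\aleph_0}$ branch groups $G\leq \Aut(T)$. They can be chosen so that the inclusion induces an isomorphism $\widehat M\to\widehat G$ of profinite completions, and so that $G$ is periodic if $M$ is, and amenable if $M$ is.
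\end{introConverse}

No self-similarity or contraction is assumed. Each $G$ is generated by $M$ and one more element, so it is finitely generated if $M$ is. For groups which are not mixed the conclusion always fails, and we obtain an exact characterisation.

\begin{introCharacterisation}
For a finitely generated group $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is a mixed branch group;
\item $M$ embeds as a maximal subgroup of infinite index in $2^{\aleph_0}$ pairwise non-isomorphic finitely generated branch groups with profinite completion $\widehat M$;
\item $M$ embeds as a maximal subgroup of infinite index in uncountably many pairwise non-isomorphic branch groups.
\end{enumerate}
\end{introCharacterisation}

Particular uncountable families of finitely generated branch groups with a common profinite completion were known before, see \cite{KS21,Nekrashevych13}. The theorem shows that every finitely generated mixed branch group belongs to one.

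One might still hope that every finitely generated branch group occurs at least once. We show that this is false.

\begin{introExample}
For every prime $p$, there is a $2$-generated branch group with pro-$p$ closure which is not isomorphic to a maximal subgroup of infinite index of any branch group.
\end{introExample}

For countable locally finite groups, we decide exactly which ones occur (Corollary \ref{cor:LocallyFinite}). We do not have such a criterion for finitely generated groups with virtually pro-$p$ closure, some of which occur by \cite{FG18}.

The projection theorem, on the other hand, can always be reversed.

\begin{introBijection}
Let $G$ be a weakly branch group and let $v$ be a vertex. The map $M\mapsto M_v$ sends the set of core-free maximal subgroups of $G$ onto that of $G_v$, and induces a bijection on conjugacy classes.
\end{introBijection}

Here, the fact that $M_v$ is maximal is essentially Francoeur's, and what we add is surjectivity and uniqueness. For weakly branch groups, the theorems on maximal subgroups in \cite{Francoeur20} assume that no proper quotient has a maximal subgroup of infinite index, and Petschick \cite{Petschick26} has shown that this assumption can fail. We note in Theorem \ref{thm:WeaklyBranch} that maximal subgroups of infinite index are weakly branch even without it.

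Section \ref{section:Preliminaries} fixes the notation and collects the results that we quote. Section \ref{section:Projections} deals with projections. Theorem \ref{thm:Converse} is proved in Section \ref{section:Converse}, and the virtually pro-$p$ case is treated in Section \ref{section:Primary}.

\section{Preliminaries}\label{section:Preliminaries}

Groups act on the left. We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$, and we denote by $G'$ the derived subgroup of $G$.

\subsection{Branch and weakly branch groups}

We follow the notation of \cite{Francoeur20}. Let $T$ be an infinite, locally finite, spherically homogeneous rooted tree. We denote by $L_n$ its $n$th level, by $|v|$ the level of a vertex $v$, by $T_v$ the subtree rooted at $v$, and by $C_v\subseteq\partial T$ the set of rays through $v$.

For $G\leq\Aut(T)$, the vertex and level stabilisers are $\St_G(v)$ and $\St_G(n)$. The subgroup of elements acting trivially outside $T_v$ is $\rist_G(v)$, and $\rist_G(n)=\prod_{v\in L_n}\rist_G(v)$. We abbreviate
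\[A(v)=\rist_{\Aut(T)}(v).\]
The group $G$ is \emph{weakly branch} if it is transitive on each level and every $\rist_G(v)$ is non-trivial. It is \emph{branch} if, in addition, every $\rist_G(n)$ has finite index. An abstract group is called (weakly) branch if it has such a faithful action. Restriction to $T_v$ is a homomorphism $\varphi_v\colon\St_G(v)\to\Aut(T_v)$, whose image is the \emph{projection} $G_v$. If $G$ is weakly branch or branch, then so is $G_v$.

The \emph{support} of a subgroup is the open set of points of $\partial T$ that it does not fix. The first part of the next lemma goes back to Grigorchuk \cite{Grigorchuk00}.

\begin{lemma}[{\cite[Lemmas 2.15, 2.16 and Proposition 2.17]{Francoeur20}}]\label{lemma:Normal}
Let $G$ be a weakly branch group.
\begin{enumerate}
\item The subgroups $\rist_G(n)'$ are non-trivial, and every non-trivial normal subgroup of $G$ contains one of them.
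\item Two commuting subnormal subgroups of $G$ have disjoint supports.
\end{enumerate}
\end{lemma}

\subsection{The congruence topology}

The level stabilisers make $\Aut(T)$ a profinite group. The topology induced on a subgroup $G$ is its \emph{congruence topology}, and the closure $\overline G$ is the corresponding completion. For branch groups, the following fact is due to Garrido \cite{Garrido16}.

\begin{lemma}\label{lemma:Topology}
Any two weakly branch actions of a group $G$ define the same congruence topology.
\end{lemma}
\begin{proof}
Let $T$ and $T^*$ be the two trees. Let $S$ and $B$ be the stabiliser and the rigid stabiliser of a vertex of $T^*$, and let $U\neq\emptyset$ be the support of $B$ in $\partial T$. The complement of $U$ is closed and $S$-invariant, hence invariant under the closure $\overline S\leq\Aut(T)$. As $S$ has finite index in $G$, the compact group $\overline S$ has finitely many orbits on $\partial T$, so $U$ is clopen. Thus $U$ is preserved by some level stabiliser for $T$. If $g\notin S$, then ${}^gB$ commutes with $B$, so $gU\cap U=\emptyset$ by Lemma \ref{lemma:Normal}. Hence $S$ contains this level stabiliser. We conclude by symmetry.
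\end{proof}

\begin{defn}
Let $p$ be a prime. A weakly branch group $M\leq\Aut(T)$ is \emph{$p$-primary} if the closure of $\rist_M(n)$ is a pro-$p$ group for some $n$. It is \emph{mixed} if it is not $p$-primary for any $p$.
\end{defn}

If $M$ is branch, then the closures of the groups $\rist_M(n)$ form a base of open subgroups of $\overline M$. In this case, $M$ is $p$-primary if and only if $\overline M$ is virtually pro-$p$, so the definition agrees with that of the introduction.

\subsection{Core-free maximal subgroups}

A subgroup $H\leq G$ is \emph{prodense} if $HN=G$ for every non-trivial normal subgroup $N$, and \emph{core-free} if it contains no such $N$. For a maximal subgroup, these two conditions are equivalent. If $H$ is a proper prodense subgroup of a weakly branch group $G$, then $H$ has infinite index, is transitive on each level, and satisfies $\overline H=\overline G$.

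In a branch group, a maximal subgroup is core-free if and only if it has infinite index. Indeed, proper quotients are virtually abelian by Lemma \ref{lemma:Normal}. If a maximal subgroup $M$ of a group $Q$ does not contain an abelian normal subgroup $B$ of finite index, then $B/(B\cap M)$ is a simple $\ZZ[Q/B]$-module. Such a module is finite, so $M$ has finite index in $Q=MB$.

We will use the following theorem of Francoeur, which needs no assumption on quotients.

\begin{thm}[{\cite[Lemma 3.1 and Theorem 3.2]{Francoeur20}}]\label{thm:Francoeur}
Let $H$ be a proper prodense subgroup of a weakly branch group $G$. Then $H_v$ is a proper prodense subgroup of $G_v$ for every vertex $v$.
\end{thm}

\section{Projections of maximal subgroups}\label{section:Projections}

In this section, we recover a core-free maximal subgroup from one of its projections. The construction is that of a point stabiliser in the product action of a wreath product, as in the work of Kov\'{a}cs \cite{Kovacs89} on finite primitive groups.

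Let $G$ be weakly branch and let $v\in L_n$. A \emph{transversal} is a family $\tau=(\tau_w)_{w\in L_n}$ in $G$ with $\tau_wv=w$ and $\tau_v=1$. For $g\in G$ and $K\leq G_v$, put
\[g^\tau_w=\varphi_v(\tau_{gw}^{-1}g\tau_w),\qquad K^\tau=\{g\in G\mid g^\tau_w\in K\text{ for all }w\in L_n\}.\]
Since $(gh)^\tau_w=g^\tau_{hw}h^\tau_w$, the set $K^\tau$ is a subgroup. Note that $g_v^\tau=\varphi_v(g)$ when $g$ fixes $v$.

\begin{lemma}\label{lemma:Lift}
Let $K$ be a prodense subgroup of $G_v$.
\begin{enumerate}
\item The subgroup $K^\tau$ is prodense in $G$, and $(K^\tau)_v=K$.
\item Up to conjugacy in $G$, it does not depend on $\tau$.
\item If $K^\tau\leq H\leq G$, then $H\leq (H_v)^\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $N$ be a non-trivial normal subgroup of $G$. By Lemma \ref{lemma:Normal}, the normal subgroup $D=\varphi_v(N\cap\rist_G(v))$ of $G_v$ is non-trivial, so $KD=G_v$. Every element of $D^{L_n}$ is of the form $(r^\tau_w)_w$ with $r\in N\cap\rist_G(n)$. Given $g\in G$, we can therefore choose such an $r$ with $g^\tau_wr^\tau_w\in K$ for all $w$, that is, with $gr\in K^\tau$. Hence $K^\tau N=G$. If $g$ fixes $v$ and $\varphi_v(g)\in K$, we can take $r^\tau_v=1$. This gives $K\leq(K^\tau)_v$, and the reverse inclusion is clear.

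(ii) Another transversal has the form $\tau'_w=\tau_ws_w$ with $s_w\in\St_G(v)$. As above, there are $r\in\rist_G(n)$ and $k_w\in K$ with $\varphi_v(s_w)=r^\tau_wk_w$. Then $g^{\tau'}_w=k_{gw}^{-1}(r^{-1}gr)^\tau_wk_w$, so $K^{\tau'}=rK^\tau r^{-1}$.

(iii) Let $h\in H$ and $w\in L_n$. By (i), there are $k,l\in K^\tau$ with $kv=w$ and $lhw=v$. Then $l^\tau_{hw}h^\tau_wk^\tau_v=\varphi_v(lhk)\in H_v$. As $K\leq H_v$, we get $h^\tau_w\in H_v$.
\end{proof}

\begin{thm}\label{thm:Bijection}
Let $G$ be a weakly branch group and let $v$ be a vertex. The map $M\mapsto M_v$ sends the set of core-free maximal subgroups of $G$ onto that of $G_v$, and induces a bijection on conjugacy classes.
\end{thm}
\begin{proof}
Let $M$ be a core-free maximal subgroup of $G$, and choose $\tau$ inside $M$. By Theorem \ref{thm:Francoeur}, $M_v$ is proper and prodense in $G_v$. If $M_v\leq K<G_v$, then $M\leq K^\tau$, and $K^\tau\neq G$ by Lemma \ref{lemma:Lift}(i). So $M=K^\tau$ and $M_v=K$. This shows that $M_v$ is a core-free maximal subgroup, and that
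\begin{equation}\label{eq:Recover}
M=(M_v)^\tau.
\end{equation}

Conversely, let $K$ be a core-free maximal subgroup of $G_v$ and let $\tau$ be any transversal. Then $K^\tau$ is proper and prodense, with projection $K$. If $K^\tau\leq H<G$, then $K\leq H_v<G_v$ by Theorem \ref{thm:Francoeur}. Hence $H_v=K$, and $H=K^\tau$ by Lemma \ref{lemma:Lift}(iii). So $K^\tau$ is maximal.

Finally, $G=\St_G(v)M$, so the conjugates of $M$ project onto exactly the conjugates of $M_v$. Two core-free maximal subgroups with the same projection are conjugate by \eqref{eq:Recover} and Lemma \ref{lemma:Lift}(ii).
\end{proof}

In particular, a branch group $G$ has a maximal subgroup of infinite index if and only if $G_v$ has one. We can also drop the hypothesis on quotients from \cite[Theorem 3.6]{Francoeur20}. The last step of the proof is taken from there.

\begin{thm}\label{thm:WeaklyBranch}
Every maximal subgroup $M$ of infinite index of a weakly branch group $G$ is weakly branch on the same tree. If $M$ is core-free, then $M/\rist_M(n)\cong G/\rist_G(n)$ for all $n$, so that $M$ is branch if and only if $G$ is.
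\end{thm}
\begin{proof}
Since $M$ does not contain $\St_G(n)$, we have $M\St_G(n)=G$, so $M$ is transitive on each level. If $M$ is not core-free, it contains some $\rist_G(n)'$ and is therefore weakly branch.

Suppose that $M$ is core-free. By \eqref{eq:Recover}, an element of $\rist_G(n)$ lies in $M$ if and only if each of its components does. Thus $M\cap\rist_G(n)=\rist_M(n)$, and the isomorphism follows from $M\rist_G(n)=G$. Take $1\neq r\in\rist_G(n)$ and $m>n$ with $r\notin\St_G(m)$. The coset $r\rist_G(m)$ meets $M$, and so $\rist_M(n)\neq1$.
\end{proof}

This allows us to look for all overgroups of $M$ on a single tree.

\begin{notation}
For a weakly branch group $M\leq\Aut(T)$, we denote by $\E(M)$ the set of subgroups of $\Aut(T)$ which contain $M$ as a core-free maximal subgroup.
\end{notation}

\begin{prop}\label{prop:OneTree}
Let $M\leq\Aut(T)$ be weakly branch.
\begin{enumerate}
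\item Every $G\in\E(M)$ is a weakly branch subgroup of $\overline M$, and is branch if $M$ is.
\item Suppose that $M$ is a core-free maximal subgroup of a group $G$ which is weakly branch on some tree. Then the inclusion of $M$ in $\Aut(T)$ extends to a unique embedding of $G$, whose image belongs to $\E(M)$.
\end{enumerate}
\end{prop}
\begin{proof}
Any subgroup of $\Aut(T)$ containing $M$ is weakly branch, so (i) follows from prodensity and Theorem \ref{thm:WeaklyBranch}. In (ii), let $G$ act on $T^*$. By Theorem \ref{thm:WeaklyBranch} and Lemma \ref{lemma:Topology}, the identity of $M$ extends to an isomorphism between its closures in $\Aut(T^*)$ and in $\Aut(T)$. The first of these contains $G$, which gives the embedding. Any such embedding is a weakly branch action of $G$, hence is continuous by Lemma \ref{lemma:Topology}, and so is determined by its restriction to the dense subgroup $M$.
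\end{proof}

For example, $\E(M)$ is empty if $M$ is closed. The countability assumption in Theorem \ref{thm:Converse} can therefore not be omitted.

\section{Mixed branch groups as maximal subgroups}\label{section:Converse}

Throughout this section, $M\leq\Aut(T)$ is a countable mixed weakly branch group such that $M/\rist_M(n)$ is periodic for every $n$. The last condition holds if $M$ is branch, and also if $M$ is periodic.

We will adjoin to $M$ one automorphism $h$, defined by successive approximations. At each stage, $h$ is written as a word in elements of $M$ and an unknown $x\in A(v)$. The next stage replaces $x$ by a word in a new unknown with smaller support.

\subsection{Words near a regular point}

Let $M[t]=M*\langle t\rangle$. For $w\in M[t]$ and $x\in\Aut(T)$, we denote by $w(x)$ the value of $w$ at $t=x$. We write $w\circ W$ for the word obtained from $w$ by replacing $t$ with the word $W$.

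A point $\xi\in\partial T$ is \emph{regular} if every element of $M$ which fixes $\xi$ fixes a neighbourhood of $\xi$ pointwise. The boundary of the fixed set of an automorphism is nowhere dense and $M$ is countable, so regular points are dense by Baire's theorem. Let $\ZZ[M\xi]$ be the permutation module on the orbit of $\xi$, and let
\[\lambda_\xi\colon M[t]\to\ZZ[M\xi]\rtimes M\]
be the epimorphism which is the identity on $M$ and sends $t$ to the basis element $\xi$.

\begin{lemma}\label{lemma:Linearise}
Let $\xi$ be regular and let $w\in M[t]$. Write $\lambda_\xi(w)=(\sum_je_j\,u_j\xi,\,m)$, where $e_j\in\ZZ$, $u_j\in M$ and the points $u_j\xi$ are distinct. Then, for every vertex $v$ far enough along $\xi$, the vertices $u_jv$ are distinct and
\[w(x)=\Big(\prod_j{}^{u_j}x^{e_j}\Big)m\qquad\text{for all }x\in A(v).\]
In particular, two words with the same image under $\lambda_\xi$ agree on $A(v)$ for $v$ far enough along $\xi$.
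\end{lemma}
\begin{proof}
Write $w=(\prod_i{}^{g_i}t^{n_i})m$, and let $g,g'$ be among the finitely many elements $g_i,u_j$. Take $v$ far along $\xi$ and $x\in A(v)$. If $g\xi\neq g'\xi$, then $gv\neq g'v$, so ${}^gx$ and ${}^{g'}x$ commute. If $g\xi=g'\xi$, then $g^{-1}g'$ is trivial on $T_v$, so ${}^gx={}^{g'}x$. It remains to collect equal factors.
\end{proof}

\subsection{Substitutions}

We only allow changes of unknown from which the new unknown can be read off.

\begin{defn}
Let $v'\in T_v$. A \emph{substitution from $v$ to $v'$} is a word $W\in\rist_M(v)*\langle t\rangle$ for which there exists $\rho\in\rist_M(v)$ such that $W(x)\rho$ agrees with $x$ on $T_{v'}$ for every $x\in A(v')$.
\end{defn}

Such a word defines a continuous injection $A(v')\to A(v)$. If $W'$ is a substitution from $v'$ to $v''$, with associated element $\rho'$, then $W\circ W'$ is a substitution from $v$ to $v''$, with associated element $\rho\rho'$.

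The next lemma is the only place where we use that $M$ is mixed. It produces elements which can be recovered from their commutators with a rigid stabiliser.

\begin{lemma}\label{lemma:SelfGenerating}
For every vertex $v$, there is a substitution $W$ from $v$ to some $v'$ such that every $y\in W(A(v'))$ satisfies
\[y\in\big\langle[r,y]\mid r\in\rist_M(v)\big\rangle.\]
\end{lemma}
\begin{proof}
Put $R=\rist_M(v)$. Choose $a\in R$ acting on some level as a permutation of prime order $p$, and a vertex $z$ of that level with $az\neq z$. Since $M$ is mixed and transitive on each level, the closure of $\rist_M(z)$ is not pro-$p$. Hence some $b\in\rist_M(z)$ acts on a level $L_n$ as a permutation of prime order $q\neq p$. Choose $z'\in L_n$ with $bz'\neq z'$.

The group $M/\rist_M(n)$ is periodic. After raising $a$ to a power prime to $p$, and $b$ to a power prime to $q$, we may thus assume that
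\[a^P,b^Q\in\rist_M(n)\]
for a power $P$ of $p$ and a power $Q$ of $q$. We still have $az\neq z$ and $bz'\neq z'$. Therefore $z'$, $bz'$, $az'$ and $abz'$ are four distinct vertices of $T_v\cap L_n$.

Let $\xi\in C_{z'}$ be regular. In $\ZZ[M\xi]$, consider
\[u=(1-a)(1-b)\xi=\xi-b\xi-a\xi+ab\xi\]
and the additive subgroup $J$ generated by the elements $(r-1)u$ with $r\in R$. We claim that $u\in J$.

Let $\eta$ be one of the four points appearing in $u$, and let $g\in\rist_M(n)$. The component $r$ of $g$ at the vertex of level $n$ on $\eta$ belongs to $R$ and fixes the other three points. Hence $(g-1)\eta=\pm(r-1)u\in J$. It follows that, modulo $J$,
\[Pu\equiv(1+a+\dots+a^{P-1})u=(1-a^P)(\xi-b\xi)\equiv0.\]
Now put $c=b\cdot{}^ab\in R$. Its two factors are supported in the disjoint sets $C_z$ and $C_{az}$, so $c^Q\in\rist_M(n)$ and $u=(1-c)(\xi-a\xi)$. Thus
\[Qu\equiv(1+c+\dots+c^{Q-1})u=(1-c^Q)(\xi-a\xi)\equiv0.\]
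As $P$ and $Q$ are coprime, the claim follows.

Write $u=\sum_ie_i(r_i-1)u$ with $e_i\in\ZZ$ and $r_i\in R$, and let
\[W=t\cdot{}^bt^{-1}\cdot{}^at^{-1}\cdot{}^{ab}t.\]
The words $W$ and $\prod_i[r_i,W]^{e_i}$ both have image $u$ under $\lambda_\xi$. By Lemma \ref{lemma:Linearise}, they agree on $A(v')$ for some $v'\in T_{z'}$. For $x\in A(v')$, the last three factors of $W(x)$ are trivial on $T_{v'}$, so $W$ is a substitution.
\end{proof}

The second lemma forces a given word either to take its value in $M$ or to reveal the unknown.

\begin{lemma}\label{lemma:Decide}
For every vertex $v$ and every $w\in M[t]$, there is a substitution $W$ from $v$ to some $v'$ for which one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w\circ W$ is constant on $A(v')$;
\item there are $m_1,m_2\in M$ such that $m_1w(W(x))m_2$ agrees with $x$ on $T_{v'}$ for every $x\in A(v')$.
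\end{enumerate}
If $M$ is periodic and $w(1)=1$, then moreover $w(W(x))$ has finite order for every $x\in A(v')$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:Linearise}, there is a vertex $z\in T_v$ such that
\begin{equation}\label{eq:NormalForm}
w(y)=\Big(\prod_j{}^{u_j}y^{e_j}\Big)m\qquad\text{for all }y\in A(z),
\end{equation}
where the vertices $u_jz$ are distinct. Take $1\neq\rho\in\rist_M(z)$ and a regular point moved by $\rho$. Far enough along this ray, we find $v'\in T_z$ such that $\rho v'\neq v'$, and such that each $\rho^{e_j}$ either moves $v'$ or is trivial on $T_{v'}$.

Let $W=t\rho t^{-1}$. For $x\in A(v')$ and $e\in\ZZ$, we have
\[W(x)^e\rho^{-e}=x\cdot{}^{\rho^e}x^{-1}.\]
This element agrees with $x$ on $T_{v'}$ if $\rho^e$ moves $v'$, and it is the identity if $\rho^e$ is trivial on $T_{v'}$. Taking $e=1$ shows that $W$ is a substitution.

If all the $\rho^{e_j}$ are trivial on $T_{v'}$, then (a) holds by \eqref{eq:NormalForm}. Otherwise, some $\rho^{e_j}$ moves $v'$. Since $u_j^{-1}w(y)m^{-1}u_j$ agrees with $y^{e_j}$ on $T_z$, we obtain (b) with $m_1=u_j^{-1}$ and $m_2=m^{-1}u_j\rho^{-e_j}$.

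Finally, if $m=w(1)=1$, then $w(W(x))$ is a product of commuting conjugates of powers of $\rho$. This gives the last assertion.
\end{proof}

\subsection{Construction of the overgroups}

We now alternate between these two kinds of substitutions.

\begin{thm}\label{thm:General}
Let $M\leq\Aut(T)$ be a countable mixed weakly branch group such that $M/\rist_M(n)$ is periodic for every $n$. Then there are $2^{\aleph_0}$ groups $G\in\E(M)$ with the following properties.
\begin{enumerate}
\item The map $N\mapsto N\cap M$ is a bijection from the non-trivial normal subgroups of $G$ to those of $M$, and the inclusion induces $M/(N\cap M)\cong G/N$.
\item If $M$ is periodic, then so is $G$. If $M$ is amenable, then so is $G$.
\end{enumerate}
\end{thm}
\begin{proof}
Enumerate $M[t]$ as $w_0,w_1,\dots$, and fix $\varepsilon\in\{0,1\}^\NN$. We construct substitutions $U_k$ from the root to vertices $v_k$, starting with $U_0=t$ and with $v_0$ the root. Given $U_k$, we proceed in three steps, each choice depending only on the terms of $\varepsilon$ used so far.
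\begin{enumerate}[label=\textup{(\arabic*)}]
\item Choose $1\neq\rho\in\rist_M(v_k)$ and a vertex $z$ moved by $\rho$. Then $S_k=t\rho^{\varepsilon_k}$ is a substitution from $v_k$ to $z$.
\item Apply Lemma \ref{lemma:Decide} to $z$ and $w_k\circ U_k\circ S_k$, obtaining a substitution $W_k$ from $z$ to a vertex $z_k$. Put $V_k=U_k\circ S_k\circ W_k$.
\item Apply Lemma \ref{lemma:SelfGenerating} to $z_k$, obtaining a substitution $W'_k$ from $z_k$ to a vertex $v_{k+1}$. Put $U_{k+1}=V_k\circ W_k'$.
\end{enumerate}

The non-empty compact sets $U_k(A(v_k))$ are nested. Each lies in one coset of the stabiliser of level $|v_k|$, and $|v_k|\to\infty$. Their intersection is therefore a single element $h_\varepsilon$. In step (1), the sets $A(z)$ and $A(z)\rho$ are disjoint and $U_k$ is injective on $A(v_k)$, so $\varepsilon\mapsto h_\varepsilon$ is injective. Since $M$ and the groups $\langle M,h_\varepsilon\rangle$ are countable, we obtain $2^{\aleph_0}$ distinct groups $G=\langle M,h\rangle$ with $h=h_\varepsilon\notin M$. Fix one of them.

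We first show that $M$ is maximal in $G$. By step (3), for every $k$ we have $h=V_k(x_k)$ for some $x_k\in A(z_k)$ with
\begin{equation}\label{eq:SelfGenerating}
x_k\in\big\langle[r,x_k]\mid r\in\rist_M(z_k)\big\rangle.
\end{equation}
Suppose that $g\in\Aut(T)$ and that some $g'\in MgM$ agrees with $x_k$ on $T_{z_k}$. Then $[r,g']=[r,x_k]$ for all $r\in\rist_M(z_k)$, so $x_k\in\langle M,g\rangle$ by \eqref{eq:SelfGenerating}. As $V_k$ is a substitution, this applies to $g=h$ and gives
\begin{equation}\label{eq:Generate}
G=\langle M,x_k\rangle\qquad\text{for all }k.
\end{equation}
Every $g\in G$ is equal to $w_k(h)$ for some $k$. If alternative (a) of Lemma \ref{lemma:Decide} occurred in step (2), then $g=w_k(V_k(1))\in M$. If (b) occurred, then the same observation gives $x_k\in\langle M,g\rangle$, so $\langle M,g\rangle=G$. Thus $M$ is maximal. We have also shown that, for $w\in M[t]$,
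\begin{equation}\label{eq:Retract}
w(h)\in M\quad\Longrightarrow\quad w(h)=w(m)\text{ for some }m\in M.
\end{equation}

By \eqref{eq:Generate}, we have $x_k\in\rist_G(z_k)$, and then $x_k\in\rist_G(z_k)'$ by \eqref{eq:SelfGenerating}. As $|z_k|\to\infty$, it follows that $G=M\rist_G(n)'$ for all $n$. By Lemma \ref{lemma:Normal}, $M$ is prodense, so $G\in\E(M)$.

Let us prove (i). Let $K$ be a non-trivial normal subgroup of $M$, with normal closure $\widetilde K$ in $G$. An element of $\widetilde K$ has the form $w(h)$ with $w$ in the normal closure of $K$ in $M[t]$, so $\widetilde K\cap M=K$ by \eqref{eq:Retract}. Conversely, let $N$ be a non-trivial normal subgroup of $G$. Then $K=N\cap M$ contains some $\rist_M(n)'$ and is non-trivial. Hence $G=M\widetilde K$, and $N=(N\cap M)\widetilde K=\widetilde K$. This gives the bijection, and the isomorphism follows from $G=MN$.

To obtain (ii), we add further substitutions after step (3) at each stage $k$. This does not affect the arguments above. In each case, $U$ denotes the composite substitution built so far, and $v$ its final vertex.

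If $M$ is periodic, let $n$ be the order of $w_k(U(1))$, and apply Lemma \ref{lemma:Decide} to $v$ and $(w_k\circ U)^n$. This ensures that $w_k(h)$ has finite order.

If $M$ is amenable, take a regular point $\xi\in C_v$. The group $\ZZ[M\xi]\rtimes M$ is amenable, so we can lift a F{\o}lner set bijectively to a non-empty finite set $E\subseteq M[t]$ with the following property. For each $i\leq k$, there is a permutation $\pi_i$ of $E$ such that
\[\lambda_\xi\big((w_i\circ U)\cdot e\big)=\lambda_\xi(\pi_i(e))\]
for all but at most $|E|/(k+1)$ words $e\in E$. By Lemma \ref{lemma:Linearise}, these finitely many pairs of words agree on $A(v')$ for some $v'\in T_v$. We add the substitution $t$ from $v$ to $v'$. In the end, $h=U(x)$ for some $x\in A(v')$, and $x\in G$ because it is a word in $M$ and $x_{k+1}$. The image $\mu$ of the uniform probability measure on $E$ under $e\mapsto e(x)$ then satisfies $\|w_i(h)\mu-\mu\|_1\leq2/(k+1)$ for $i\leq k$. By Reiter's criterion, $G$ is amenable.
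\end{proof}

\begin{thm}\label{thm:Converse}
Let $M\leq\Aut(T)$ be a countable mixed branch group. Then $M$ is a maximal subgroup of infinite index of $2^{\aleph_0}$ branch groups $G\leq \Aut(T)$. They can be chosen so that the inclusion induces an isomorphism $\widehat M\to\widehat G$ of profinite completions, and so that $G$ is periodic if $M$ is, and amenable if $M$ is.
\end{thm}
\begin{proof}
The groups $G$ of Theorem \ref{thm:General} are branch by Proposition \ref{prop:OneTree}, and $M$ has infinite index because it is core-free. Property (i), applied to the normal subgroups of finite index, gives the isomorphism of profinite completions.
\end{proof}

\section{Primary branch groups as maximal subgroups}\label{section:Primary}

In this section, we show that the use of two primes in Lemma \ref{lemma:SelfGenerating} cannot be avoided.

\subsection{Counting overgroups}

When $M$ is $p$-primary, the adjoined element is determined by a single equation over $M$. The proof is a form of Newton's method in pronilpotent groups, for which see Gersten \cite{Gersten87}.

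\begin{thm}\label{thm:Countable}
Let $M$ be a countable $p$-primary weakly branch group. Then $\E(M)$ is countable. If $M$ is locally finite, then $\E(M)$ is empty.
\end{thm}
\begin{proof}
Choose $n$ such that the closure $P$ of $\rist_M(n)$ is pro-$p$. The terms $P=P_1\geq P_2\geq\cdots$ of its closed lower central series are normal in $\overline M$ and intersect trivially.

Let $G\in\E(M)$. As $G\leq\overline M$, the subgroup $N=G\cap P$ is normal in $G$, and $N'\neq1$. Hence $G=MN'$ and $N=(M\cap N)N'$. Choose $h\in N\setminus M$. Then $G=\langle M,h\rangle$, so $N$ is generated by $M\cap N$ and the $M$-conjugates of $h$. Consequently $h=\Phi(h)$ for a word
\[\Phi=m\prod_i[\alpha_i,\beta_i]\in M*\langle t\rangle,\]
where $m\in M\cap P$, and where $\alpha_i,\beta_i$ are products of elements of $M\cap P$ and of $M$-conjugates of $t^{\pm1}$.

This word maps $P$ to itself. If $x,y\in P$ are congruent modulo $P_j$, then $\Phi(x)$ and $\Phi(y)$ are congruent modulo $P_{j+1}$. Therefore $h$ is the limit of the sequence $1,\Phi(1),\Phi(\Phi(1)),\dots$. So $G$ is determined by $\Phi$, for which there are countably many choices. If $M$ is locally finite, this sequence stays in the finite group generated by the coefficients of $\Phi$, contradicting $h\notin M$.
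\end{proof}

\begin{thm}\label{thm:Characterisation}
For a finitely generated group $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is a mixed branch group;
\item $M$ embeds as a maximal subgroup of infinite index in $2^{\aleph_0}$ pairwise non-isomorphic finitely generated branch groups with profinite completion $\widehat M$;
\item $M$ embeds as a maximal subgroup of infinite index in uncountably many pairwise non-isomorphic branch groups.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i). Theorem \ref{thm:Converse} gives $2^{\aleph_0}$ members of $\E(M)$ with profinite completion $\widehat M$, all finitely generated. For a countable group $\Gamma$, there are countably many homomorphisms $M\to\Gamma$. By the uniqueness in Proposition \ref{prop:OneTree}(ii), each of them extends to an isomorphism $G\to\Gamma$ for at most one $G\in\E(M)$. Thus every isomorphism class meets $\E(M)$ in a countable set, and (ii) follows.

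Clearly (ii) implies (iii). If (iii) holds, then $M$ is branch by Theorem \ref{thm:WeaklyBranch}, and $\E(M)$ is uncountable by Proposition \ref{prop:OneTree}. So $M$ is mixed by Theorem \ref{thm:Countable}.
\end{proof}

\begin{cor}\label{cor:LocallyFinite}
A countable locally finite group is isomorphic to a maximal subgroup of infinite index of a branch group if and only if it is a branch group and is not virtually a $p$-group for any prime $p$.
\end{cor}
\begin{proof}
A periodic branch group is $p$-primary if and only if it is virtually a $p$-group. We conclude by Theorems \ref{thm:WeaklyBranch}, \ref{thm:Converse} and \ref{thm:Countable} and Proposition \ref{prop:OneTree}.
\end{proof}

\subsection{A finitely generated branch group that does not occur}

We now build a group $M$ for which solving an equation $t=\Phi(t)$ as above does not enlarge the projections at deep enough vertices. Each level of the tree will deal with one equation. Placing two cyclic solutions far apart in a cyclic cover is an adaptation of the largeness argument of Baumslag and Pride \cite{BP78}. For an earlier iteration of largeness arguments, see Olshanskii and Osin \cite{OO08}.

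Let $Z_N$ be the cyclic group of order $N$, with generator $\sigma$. In a wreath product $Q\wr Z_N=Q^N\rtimes Z_N$, the coordinates are indexed by the integers modulo $N$, and conjugation by $\sigma$ shifts them by one.

\begin{lemma}\label{lemma:Step}
Let $F=\langle a,b\rangle$ and $\widetilde F=\langle x,y\rangle$ be free groups of rank two. Consider a system $w_1=\dots=w_r=1$ in unknowns $t_1,\dots,t_r$, with coefficients in $F$, whose matrix of exponent sums has determinant $c$ prime to $p$. Then there are a power $N>1$ of $p$ and a homomorphism $\theta\colon F\to\widetilde F\wr Z_N$ with the following properties.
\begin{enumerate}
\item The system, with $\theta$ applied to its coefficients, has a solution in $\widetilde F\wr Z_N$.
\item The elements $\theta(a)$ and $\theta(b)$ have order $N$.
\item Let $Q$ be a quotient of $\widetilde F$ in which $x$ and $y$ have $p$-power order, and let $H$ be the image of $\theta(F)$ in $Q\wr Z_N$. Then $H$ has finite index and contains $\sigma$, and $H\cap Q^N$ projects onto each coordinate.
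\end{enumerate}
\end{lemma}
\begin{proof}
We first let $\sigma$ have infinite order, and work in $\Lambda\rtimes\langle\sigma\rangle$ with $\Lambda=\ZZ[\sigma^{\pm1}]$. By Cramer's rule, there are integers $c_i$ such that $a,b\mapsto\sigma^c$ and $t_i\mapsto\sigma^{c_i}$ satisfy the system. For $f,f_1,\dots,f_r\in\Lambda$, consider the assignment
\begin{equation}\label{eq:Assignment}
a\mapsto(0,\sigma^c),\qquad b\mapsto\big((1-\sigma^c)f,\sigma^c\big),\qquad t_i\mapsto(f_i,\sigma^{c_i}).
\end{equation}
The system becomes a linear system $J\cdot(f_i)_i=f\beta$, for a square matrix $J$ and a vector $\beta$ over $\Lambda$. Each occurrence of $t_i^{\pm1}$ contributes a term $\pm\sigma^kf_i$, so $J$ specialises at $\sigma=1$ to the matrix of exponent sums. We choose the solution
\[f=\det J,\qquad (f_i)_i=\adj(J)\beta.\]
Since $f(1)=c$, the polynomial $e=(1-\sigma^c)f$ is non-zero modulo $p$.

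When the words $w_j$ are expanded under \eqref{eq:Assignment}, finitely many translates of $e$ and of the $f_i$ appear. Choose $R\geq1$ such that these translates, the polynomials $e$, $f$, $\sigma^cf$, and the products of all of them with $1-\sigma$, have their exponents in $I=\{-R,\dots,R\}$. Let $L=4R+1$ and let $N\geq2L$ be a power of $p$. Modulo $N$, no translate of $I$ meets both $I$ and $I+L$.

For $g=\sum g_i\sigma^i\in\Lambda$, write $x^g=\prod_i\sigma^ix^{g_i}\sigma^{-i}\in\widetilde F^N$, where $x$ is placed in coordinate $0$, and define $y^g$ likewise. Replace each pair $(g,\sigma^d)$ in \eqref{eq:Assignment} by
\[x^g\,y^{\sigma^L(1-\sigma)g}\,\sigma^d\in\widetilde F\wr Z_N.\]
This defines $\theta$ and values for the unknowns. In the expansion of $w_j$, all powers of $x$ lie in the coordinates $I$ and all powers of $y$ in the coordinates $I+L$. The two families therefore commute, and each has trivial product because \eqref{eq:Assignment} is a solution. This proves (i). Moreover,
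\[\theta(a)=\sigma^c,\qquad\theta(b)=z\sigma^c,\qquad\text{where }z=x^e\,y^{\sigma^L(1-\sigma)e},\]
and $\theta(b)$ is the conjugate of $\sigma^c$ by $x^fy^{\sigma^L(1-\sigma)f}$. This proves (ii).

For (iii), note that $\sigma\in H$ since $c$ is prime to $p$. So $B=H\cap Q^N$ contains all shifts of $z=(z_i)_i$. We claim that, for $d\not\equiv0\pmod N$, the subgroup $D_d$ generated by the pairs $(z_i,z_{i+d})$ is $Q\times Q$.

Let us show that $(x,1)\in D_d$. If $I+d$ meets neither $I$ nor $I+L$, then $D_d$ contains the pairs $(x^{e_i},1)$ with $i\in I$, and some $e_i$ is prime to $p$. Otherwise, $I+d$ meets exactly one of these intervals, say $I^*$, which carries the letter $s\in\{x,y\}$. For $i$ in the interval $I\cup(I^*-d)$, the pair $(z_i,z_{i+d})$ lies in the finite abelian $p$-group $\langle x\rangle\times\langle s\rangle$. The exponents of $x$ in the first entries are the coefficients of $e$. The exponents of $s$ in the second entries are the coefficients of $\sigma^ke$ with $k\neq0$ if $I^*=I$, and of some $\sigma^k(1-\sigma)e$ if $I^*=I+L$. In both cases, the two sequences are linearly independent modulo $p$, because $\FF_p[\sigma^{\pm1}]$ is a domain. Hence these pairs generate $\langle x\rangle\times\langle s\rangle$, which contains $(x,1)$.

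Exchanging the roles of $I$ and $I+L$ gives $(y,1)\in D_d$. Replacing $d$ by $-d$ then proves the claim.

Thus, given $q_1,\dots,q_{N-1}\in Q$, we can find $b_d\in B$ with entry $q_d$ in coordinate $0$ and entry $1$ in coordinate $d$. We finish with a standard argument on subdirect products (compare \cite{BM09}). The iterated commutator $[b_1,\dots,b_{N-1}]$ has entry $[q_1,\dots,q_{N-1}]$ in coordinate $0$ and is trivial elsewhere. So $B$ contains $\gamma_{N-1}(Q)^N$, where $\gamma_j$ denotes the lower central series. The group $Q/\gamma_{N-1}(Q)$ is nilpotent and generated by two elements of finite order, hence finite. This proves (iii).
\end{proof}

\begin{thm}\label{thm:Example}
For every prime $p$, there is a $2$-generated branch group with pro-$p$ closure which is not isomorphic to a maximal subgroup of infinite index of any branch group.
\end{thm}
\begin{proof}
Let $F_0,F_1,\dots$ be free groups of rank two with fixed bases. Enumerate as $\Phi_0,\Phi_1,\dots$ the words of $F_0*\langle t\rangle$ in which $t$ has exponent sum zero. Given a homomorphism from $F_0$ to a finite $p$-group, the equation $t=\Phi_k(t)$ has exactly one solution in that group. This follows by induction on the order, since $\Phi_k(gz)=\Phi_k(g)$ for central $z$. The solution is therefore also unique in any pro-$p$ group.

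We define homomorphisms $\theta_k\colon F_k\to F_{k+1}\wr Z_{N_k}$ recursively. Suppose that $\theta_0,\dots,\theta_{k-1}$ are given. Together, they yield a homomorphism
\[F_0\to F_k^{L_k}\rtimes P_k,\]
where $L_k=Z_{N_0}\times\dots\times Z_{N_{k-1}}$ and $P_k$ is the iterated wreath product of these cyclic $p$-groups. (For $k=0$, the set $L_0$ is a point and $P_0=1$.) Let $\pi$ be the solution of $t=\Phi_k(t)$ in $P_k$. Setting $t=(t_v)_{v\in L_k}\pi$ turns this equation into a system of $|L_k|$ equations in the unknowns $t_v$, with coefficients in $F_k$.

The matrix of exponent sums of this system is invertible modulo $p$. To see this, send $F_k$ to the identity and let the $t_v$ range over $Z_p$. Each vector in the kernel of the matrix modulo $p$ then gives a solution of $t=\Phi_k(t)$ in the finite $p$-group $Z_p^{L_k}\rtimes P_k$, and there is only one. We can thus apply Lemma \ref{lemma:Step} to obtain $N_k$ and $\theta_k$. By part (i) of that lemma,
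\begin{equation}\label{eq:Solved}
t=\Phi_k(t)\text{ has a solution in }F_{k+1}^{L_{k+1}}\rtimes P_{k+1}.
\end{equation}

Let $T$ be the tree with levels $L_k$, and let $P=\varprojlim P_k\leq\Aut(T)$, a pro-$p$ group. The maps $\theta_k,\theta_{k+1},\dots$ define an action of $F_k$ on the subtrees rooted at level $k$. Let $Q_k$ be the image of $F_k$ under this action, and put $M=Q_0\leq P$. Then $Q_k$ is the image of $\theta_k(F_k)$ in $Q_{k+1}\wr Z_{N_k}$. The two generators of $Q_{k+1}$ have $p$-power order by Lemma \ref{lemma:Step}(ii), so part (iii) applies at every level. By induction, $M$ is transitive on $L_k$, has projection $M_v=Q_k$ at each $v\in L_k$, and has finite index in $Q_k^{L_k}\rtimes P_k$. In particular, $M$ meets each factor of $Q_k^{L_k}$ in a subgroup of finite index. Hence $M$ is a $2$-generated branch group.

By Proposition \ref{prop:OneTree}, it remains to show that $\E(M)$ is empty. Suppose that $G\in\E(M)$, and take $h\in G\setminus M$. Then $G\leq\overline M\leq P$ and $G=\langle M,h\rangle=MG'$, so $h=\Phi_k(h)$ for some $k$. By \eqref{eq:Solved} and the uniqueness of solutions in $P$, the element $h$ belongs to $Q_{k+1}^{L_{k+1}}\rtimes P_{k+1}$. This group also contains $M$, and so it contains $G$. Therefore $G_v=Q_{k+1}=M_v$ for $v\in L_{k+1}$, which contradicts Theorem \ref{thm:Francoeur}.
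\end{proof}

The finitely generated maximal subgroups of infinite index found in \cite{FG18} act on the binary tree, and so have pro-$2$ closure. Among finitely generated $2$-primary branch groups, the set $\E(M)$ can therefore be either empty or non-empty. We do not know which is the case for the first Grigorchuk group.

\end{document}
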